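\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fields of values of $S$-characters]{On the fields of values of $S$-characters without zeros of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{$S$-character} of a finite group is a virtual character with nonnegative real values and mean value $1$. Answering a question of Serre, Breuer, Joswig and Malle found nontrivial $S$-characters that vanish on no element of prime power order. All their examples are rational-valued, and they asked whether irrational ones exist. We show that they do, and we determine the fields of values that occur: these are exactly the real abelian number fields. Each such field is realized by a faithful ordinary character of a perfect group, which is a semidirect product of a metabelian group and $A_8$. We also treat a second question of the same authors, by showing that every finite group occurs as a factor group on which a faithful character of this kind projects to the trivial character.
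\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. An \emph{$S$-character} of $G$ is a virtual character $\psi$ such that $\psi(g)$ is real and nonnegative for every $g\in G$, and $\ip{\psi}{1}=1$. It is \emph{ordinary} if it is the character of a representation. The basic examples are the transitive permutation characters and the products $\chi\overline{\chi}$ with $\chi$ irreducible. The notion is due to Zhmud' \cite{Zh}, who adapted an argument of Burnside \cite{Bu} to prove that every $S$-character other than $1$ has a zero.

In the two basic examples, one can take this zero to have prime power order. This was proved for permutation characters by Fein, Kantor and Schacher \cite{FKS}, and for $\chi\overline{\chi}$ by Malle, Navarro and Olsson \cite{MNO}; both proofs use the classification of finite simple groups. Serre asked whether the same is true of all $S$-characters. Let us call an $S$-character \emph{exotic} if it is different from $1$ and vanishes on no element of prime power order. Breuer, Joswig and Malle \cite{BJM} showed that exotic $S$-characters exist. They regard the $S$-characters of $G$ as the lattice points of a simplex and search this simplex by computer. In this way they find one example for the alternating group $A_8$, and several thousand more for other groups that are close to simple.

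Every one of these examples is rational-valued. The first of the three questions that close \cite{BJM} is whether an exotic $S$-character can be irrational. The third concerns the \emph{projection} of $\psi$ to a factor group $F$, which is obtained by averaging $\psi$ over the fibres of $G\to F$. It asks whether an exotic $S$-character can project to the trivial character of a nontrivial factor group. In this paper we answer both questions. Write $\Q(\psi)$ for the field generated by the values of $\psi$. We prove the following.

\begin{itemize}
\item A subfield of $\C$ has the form $\Q(\psi)$, for an exotic $S$-character $\psi$ of a finite group, if and only if it is a real abelian number field (Theorem \ref{thm:fields}).
\item Each of these fields is realized on a perfect group whose only nonabelian composition factor is $A_8$. It is realized there both by a faithful ordinary character and by a virtual character that is not ordinary (Theorem \ref{thm:fields}).
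\item Every finite group, and more generally every compact Lie group, is a factor group on which some faithful exotic $S$-character has trivial projection (Theorem \ref{thm:factor}).
\end{itemize}

The idea is to perturb a known example by a virtual character that is too small to create new zeros. The difficulty is integrality, since a virtual character cannot be scaled down at will. A free action gives a way to do so: if a group $B$ acts freely on an abelian section $P/Q$, then the difference of the permutation characters attached to $Q$ and $P$ is divisible by $|B|$. We use this twice. The example of \cite{BJM} for $A_8$ has degree $953$, and $A_8$ has a subgroup $\SL_2(\F_3)$ of index $840$. The inequality $953>840$ leaves room for one perturbation, with $|B|=24$. This perturbation lives on an extension of $A_8$, and it makes room for a second one in which $B$ is cyclic of arbitrarily large order. The second perturbation is so small that it can be multiplied by any real virtual character chosen in advance.

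Section \ref{s:free} sets up the divisibility property and the extensions to which we apply it. In Section \ref{s:lift} we carry out the two steps, starting from any $S$-character of sufficiently large degree. Section \ref{s:fields} determines the fields of values. Section \ref{s:factor} treats factor groups and compact Lie groups, and records what the method leaves open. The only computational input is the character of $A_8$, which we quote in Proposition \ref{prop:seed}.

\section{Free actions and coinduced modules}\label{s:free}

We begin with some notation. For a subgroup $H$ of a finite group $G$, we put $\pi_H^G=\Ind_H^G1$. This character takes nonnegative integer values, and $\ip{\pi_H^G}{1}=1$. A class function on a factor group of $G$ is regarded as a class function on $G$, without change of name. The word \emph{character} always means ordinary character. If $G=X\rtimes A$ and $\chi$ is a class function on $X$, we write $\chi^a(x)=\chi(axa^{-1})$ for $a\in A$. Then
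\begin{equation}\label{eq:ind}
(\Ind_X^G\chi)(g)=
\begin{cases}
\sum_{a\in A}\chi^a(g)&\text{if $g\in X$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

We say that a finite group $B$ acts \emph{freely} on an abelian group $V$ if it acts by automorphisms and the endomorphism $b-1$ of $V$ is injective for every $b\neq1$. The following lemma is a form of the classical description of the characters of a Frobenius group; see \cite[Theorem 6.34]{Is}.

\begin{lemma}\label{lem:free}
Let $Q\subset P\subset L\subset X$ be finite groups, with $Q$ and $P$ normal in $L$. Suppose that $V=P/Q$ is abelian and that $L/P$ acts freely on $V$ by conjugation. Then
\[
\frac{1}{|L:P|}\bigl(\pi_Q^X-\pi_P^X\bigr)=\sum_{\lambda}\Ind_P^X\lambda,
\]
where $\lambda$ runs over representatives of the $L$-orbits of nontrivial linear characters of $V$.
\end{lemma}

\begin{proof}
The character $\pi_Q^P$ is the sum of all the linear characters of $V$. Hence $\pi_Q^X-\pi_P^X=\sum_{\lambda\neq1}\Ind_P^X\lambda$. For $b\neq1$ in $L/P$, the map $b-1$ is injective on the finite group $V$, and so it is surjective. It follows that $b$ fixes no linear character $\lambda\neq1$. Thus each orbit of nontrivial linear characters has $|L:P|$ elements. The members of an orbit are conjugate in $X$, so they induce the same character.
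\end{proof}

Next we show how to produce this situation in an extension of a given group. Let $G$ be a finite group, let $L$ be a subgroup, and let $H$ be a proper normal subgroup of $L$. Suppose that $L/H$ acts freely on a nonzero finite abelian group $V$. The coinduced module is
\[
M=\{m\colon G\to V\mid m(lx)=l\cdot m(x)\text{ for all }l\in L,\ x\in G\},
\]
on which $G$ acts by $(gm)(x)=m(xg)$. The evaluation map
\[
e\colon M\to V,\qquad e(m)=m(1),
\]
is surjective and $L$-equivariant. We put
\begin{equation}\label{eq:PQ}
\widetilde G=M\rtimes G,\qquad P=M\rtimes H,\qquad Q=(\ker e)\rtimes H.
\end{equation}

\begin{proposition}\label{prop:step}
For a subgroup $X$ with $M\rtimes L\subset X\subset\widetilde G$, define
\[
\xi_X=\frac{1}{|L:H|}\bigl(\pi_Q^X-\pi_P^X\bigr).
\]
\begin{enumerate}
\item[(a)] The function $\xi_X$ is a nonzero rational-valued character of $X$, and none of its irreducible constituents is trivial on $M$.
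\item[(b)] The kernel of $\xi_{\widetilde G}$ is contained in $Q$ and meets $M$ trivially.
\item[(c)] If $G$ is perfect, then so is $\widetilde G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $e$ and the quotient map $L\to L/H$ together define a surjective homomorphism
\[
M\rtimes L\longrightarrow V\rtimes(L/H).
\]
Its kernel is $Q$, and the inverse image of $V$ is $P$. Therefore Lemma \ref{lem:free} applies to $Q\subset P\subset M\rtimes L\subset X$. It expresses $\xi_X$ as a nonempty sum of characters $\Ind_P^X\lambda$, where each $\lambda$ is nontrivial on $M$. By Frobenius reciprocity, the restriction to $P$ of any irreducible constituent of $\xi_X$ contains one of these $\lambda$. The values of $\xi_X$ are rational by definition. This proves (a).

Every character $\Ind_P^{\widetilde G}\lambda$ with $\lambda\neq1$ is a summand of $\xi_{\widetilde G}$, and its kernel lies in $\ker\lambda$. The intersection of the groups $\ker\lambda$ is $Q$, so the kernel of $\xi_{\widetilde G}$ lies in $Q$. The intersection of this kernel with $M$ is therefore a $G$-submodule of $M$ contained in $\ker e$. Since $e(gm)=m(g)$, such a submodule is zero. This proves (b).

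Finally, the functions supported on $L$ form an $L$-submodule of $M$ isomorphic to $V$, and its $G$-translates generate $M$. For $b\in L\smallsetminus H$ we have $V=(b-1)V$. Hence $M=[M,G]$, which gives (c).
\end{proof}

\section{Lifting an $S$-character}\label{s:lift}

In this section $A$ is a finite group and $\psi_0$ is an $S$-character of $A$. We assume that $A$ has a subgroup $B$ which acts freely on a nonzero lattice $\Lambda\cong\Z^d$, and which satisfies
\begin{equation}\label{eq:hyp}
c:=\psi_0(1)-|A:B|>0.
\end{equation}
Since $\psi_0$ is nonnegative with mean $1$, we have $\psi_0(1)\leq|A|$. Thus \eqref{eq:hyp} forces $B\neq1$.

We shall lift $\psi_0$ to an extension of $A$, in such a way that the lift contains a term dominating an arbitrarily large multiple of a nonzero character.

\begin{theorem}\label{thm:lift}
Let $N$ be a positive integer. There exist a finite group $G=R\rtimes A$ with $R$ metabelian, a nonzero rational-valued character $\xi$ of $R$, and a rational-valued class function $\omega$ on $R$, with the following properties.
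\begin{enumerate}
\item[(a)] We have $N|\xi(x)|\leq\omega(x)$ for all $x\in R$.
\item[(b)] The function
\begin{equation}\label{eq:psi}
\psi=\psi_0-\frac{1}{|B|}\,\pi_R^G+\Ind_R^G\omega
\end{equation}
is an $S$-character of $G$, and $\psi-\psi_0$ is a faithful character.
\item[(c)] We have $\ip{\xi}{1}=0$, and $\ip{\xi}{\xi^a}=0$ for all $a\neq1$ in $A$.
\item[(d)] If $A$ is perfect, then so is $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $b\neq1$ in $B$, the determinant of $b-1$ on $\Lambda$ is a nonzero integer. Choose a prime $r$ that divides none of these integers and satisfies
\begin{equation}\label{eq:r}
r\geq2N|B|.
\end{equation}
Then $B$ acts freely on $V_1=\Lambda/r\Lambda$.

\emph{The first extension.} Apply Proposition \ref{prop:step} to the group $A$, with $L=B$, $H=1$ and $V=V_1$. Denote the coinduced module by $M_1$, and the kernel of its evaluation map by $H_1$. Put $G_1=M_1\rtimes A$. The two subgroups in \eqref{eq:PQ} are $M_1$ and $H_1$, so
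\[
\eta_1=\frac{1}{|B|}\bigl(\pi_{H_1}^{G_1}-\pi_{M_1}^{G_1}\bigr)
\]
is a character of $G_1$. Its kernel lies in $H_1\subset M_1$ and meets $M_1$ trivially. Hence $\eta_1$ is faithful.

\emph{The second extension.} The group $M_1$ is abelian and $M_1/H_1\cong V_1$. We may therefore choose a subgroup $L_1$ with $H_1\subset L_1\subset M_1$ and $|L_1:H_1|=r$. Let $V_2$ be the additive group of a finite field containing a primitive $r$-th root of unity. We identify $L_1/H_1$ with the group of $r$-th roots of unity, which acts freely on $V_2$ by multiplication. Now apply Proposition \ref{prop:step} to the group $G_1$, with $L=L_1$, $H=H_1$ and $V=V_2$. Denote the coinduced module by $M_2$ and its evaluation map by $e_2$, and put
\begin{align*}
G&=M_2\rtimes G_1, & R&=M_2\rtimes M_1,\\
P&=M_2\rtimes H_1, & Q&=(\ker e_2)\rtimes H_1.
\end{align*}
Then $G=R\rtimes A$ and $R$ is metabelian. Part (d) follows from two applications of Proposition \ref{prop:step}(c).

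Since $R$ contains $M_2\rtimes L_1$, Proposition \ref{prop:step}(a) shows that
\[
\xi=\frac1r\bigl(\pi_Q^R-\pi_P^R\bigr)
\]
is a nonzero rational-valued character of $R$. We define
\[
\omega=\frac{1}{|B|}\,\pi_P^R+N\xi
=\Bigl(\frac{1}{|B|}-\frac Nr\Bigr)\pi_P^R+\frac Nr\,\pi_Q^R.
\]
By \eqref{eq:r}, the coefficient of $\pi_P^R$ on the right is at least $N/r$. Therefore
\[
\omega\geq\frac Nr\bigl(\pi_P^R+\pi_Q^R\bigr)\geq N|\xi|,
\]
which is (a).

We turn to (b). The inverse images of $H_1$ and $M_1$ in $G$ are $P$ and $R$. Thus, as a character of $G$, we have $\eta_1=|B|^{-1}(\pi_P^G-\pi_R^G)$. Inserting the definition of $\omega$ in \eqref{eq:psi}, we obtain
\[
\psi-\psi_0=\eta_1+N\Ind_R^G\xi.
\]
Both terms on the right are characters with mean $0$. Hence $\psi$ is a virtual character with mean $1$. The kernel of $\eta_1$ in $G$ is $M_2$, and by Proposition \ref{prop:step}(b) the kernel of $\Ind_R^G\xi$ meets $M_2$ trivially. So $\psi-\psi_0$ is faithful. The function $\psi_0-|B|^{-1}\pi_R^G$ equals $c$ on $R$ and equals $\psi_0$ outside $R$. Since $\omega\geq0$, it follows that $\psi\geq0$. This proves (b).

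It remains to prove (c). The equality $\ip{\xi}{1}=0$ is clear from the definition of $\xi$. For $a\in A$, let $M_2(a)$ be the group of functions in $M_2$ that are supported on the coset $M_1a$ of $G_1$. Because $L_1\subset M_1$, we have
\[
M_2=\bigoplus_{a\in A}M_2(a).
\]
Right translation by $M_1$ preserves each coset $M_1a$, so each summand is normal in $R$. The group $A$ permutes the summands simply transitively. If $a\neq1$, then $M_2(a)\subset\ker e_2\subset Q$. Hence $M_2(a)$ lies in the kernel of $\pi_Q^R=\pi_P^R+r\xi$, and so in the kernel of $\xi$. On the other hand, no irreducible constituent of $\xi$ is trivial on $M_2$, by Proposition \ref{prop:step}(a). Thus each irreducible constituent of $\xi$ is nontrivial on $M_2(1)$ and trivial on every other summand. For $a\neq1$, the constituents of $\xi^a$ are trivial on $M_2(1)$. Consequently $\xi$ and $\xi^a$ have no constituent in common.
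\end{proof}

\section{Fields of values}\label{s:fields}

We keep the notation of Theorem \ref{thm:lift}. By part (a) of that theorem, the function $\omega+t\xi$ is nonnegative for every real number $t$ with $|t|\leq N$. We now let $t$ run through the values of a virtual character of another group.

It costs nothing to allow this group to be compact. As in \cite[\S4.3]{Se}, an $S$-character of a compact Lie group is a nonnegative virtual character whose integral against the normalized Haar measure is $1$. We use the word exotic in the same sense as for finite groups.

Let $E$ be a compact Lie group, possibly finite, on which $A$ acts by automorphisms. Put
\[
\Gamma=(E\times R)\rtimes A,
\]
so that $\Gamma/E=G$. For a virtual character $\theta$ of $E$, define
\[
\Psi_\theta=\psi+\Ind_{E\times R}^{\Gamma}(\theta\times\xi).
\]

\begin{proposition}\label{prop:twist}
Suppose that $\theta$ is real-valued and that $|\theta|\leq N$.
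\begin{enumerate}
\item[(a)] The function $\Psi_\theta$ is an $S$-character of $\Gamma$. It vanishes at an element of $\Gamma$ if and only if $\psi_0$ vanishes at the image of that element in $A$.
\item[(b)] The field $\Q(\Psi_\theta)$ is the compositum of $\Q(\psi_0)$ and $\Q(\theta)$.
\item[(c)] If $\psi_0$ and $\theta$ are characters, then $\Psi_\theta$ is a character, and its kernel is contained in $\bigcap_{a\in A}\ker\theta^a$.
\item[(d)] If $\ip{\theta}{\chi}<0$ for some irreducible character $\chi\neq1$ of $E$, then $\Psi_\theta$ is not ordinary.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\Psi_\theta$ is a virtual character, and its mean is
\[
\ip{\psi}{1}+\ip{\theta}{1}\ip{\xi}{1}=1.
\]
By \eqref{eq:ind} and \eqref{eq:psi}, it agrees with $\psi_0$ outside $E\times R$. For $(u,x)\in E\times R$ we have
\begin{align}
\Psi_\theta(u,x)&=\psi(x)+\sum_{a\in A}\theta^a(u)\,\xi^a(x)\label{eq:res}\\
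&=c+\sum_{a\in A}\bigl(\omega^a(x)+\theta^a(u)\,\xi^a(x)\bigr).\label{eq:pos}
\end{align}
Each term of the sum in \eqref{eq:pos} is nonnegative, by Theorem \ref{thm:lift}(a). Hence $\Psi_\theta\geq c>0$ on $E\times R$, and (a) follows.

The functions $\omega$ and $\xi$ are rational-valued and $c$ is an integer. So these formulas show that $\Q(\Psi_\theta)$ is contained in the compositum. Conversely, every value of $\psi_0$ at a nonidentity element is a value of $\Psi_\theta$, and $\psi_0(1)$ is an integer. To recover $\theta$, multiply \eqref{eq:res} by $\xi(x)$ and average over $R$. By Theorem \ref{thm:lift}(c), this gives
\[
\frac{1}{|R|}\sum_{x\in R}\bigl(\Psi_\theta(u,x)-\psi(x)\bigr)\xi(x)=\theta(u)\ip{\xi}{\xi}.
\]
Here $\psi(x)$ and $\xi(x)$ are rational, and $\ip{\xi}{\xi}$ is a positive integer. Thus $\theta(u)\in\Q(\Psi_\theta)$, which proves (b).

Under the hypotheses of (c), Theorem \ref{thm:lift}(b) shows that $\psi$ is a faithful character of $\Gamma/E$. Hence $\Psi_\theta$ is a character whose kernel lies in $E$. By \eqref{eq:res}, its restriction to $E$ contains each $\theta^a$ as a summand. This proves (c).

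For (d), the inner product of \eqref{eq:res} with the character $\chi\times\xi$ of $E\times R$ equals $\ip{\theta}{\chi}\ip{\xi}{\xi}$, which is negative.
\end{proof}

\begin{remark}
The strict inequality in \eqref{eq:hyp} is needed. Take $A=B$ and $\psi_0=1$, so that $c=0$. An $S$-character of a finite extension of $A$ with the same zeros as $\psi_0$ has no zeros at all. By Zhmud's theorem it is trivial.
\end{remark}

To apply the proposition we need an exotic $S$-character satisfying \eqref{eq:hyp}. We take it from \cite{BJM}. The irreducible characters $\chi_1,\dots,\chi_{14}$ of $A_8$ have degrees
\[
1,\ 7,\ 14,\ 20,\ 21,\ 21,\ 21,\ 28,\ 35,\ 45,\ 45,\ 56,\ 64,\ 70.
\]

\begin{proposition}[Breuer, Joswig and Malle {\cite[\S4]{BJM}}]\label{prop:seed}
The character
\[
\psi_0=(\chi_1+\dots+\chi_8)+2(\chi_9+\chi_{10}+\chi_{11})+3(\chi_{12}+\chi_{13}+\chi_{14})
\]
of $A_8$ takes the following values:
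\[
\begin{array}{cccccccccccccc}
1a&2a&2b&3a&3b&4a&4b&5a&6a&6b&7a&7b&15a&15b\\ \hline
953&9&1&5&2&1&1&3&1&0&1&1&0&0
\end{array}
\]
In particular, it is a rational-valued $S$-character, and each of its zeros has order $6$ or $15$.
\end{proposition}

These values can be checked directly against the character table in \cite{Atlas}.

\begin{lemma}\label{lem:hurwitz}
The group $A_8$ has a subgroup $B$ of index $840$ that acts freely on a lattice of rank $4$.
\end{lemma}

\begin{proof}
The group $B=\SL_2(\F_3)$ has order $24$ and acts faithfully on the eight nonzero vectors of $\F_3^2$. It is generated by elements of order $3$, so it acts by even permutations. Its index in $A_8$ is $20160/24=840$.

The group $B$ is also isomorphic to the unit group of the order $\Lambda$ of Hurwitz quaternions. It acts on $\Lambda$ by left multiplication, and this action is free because $\Lambda$ has no zero divisors.
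\end{proof}

Thus \eqref{eq:hyp} holds for $A=A_8$, with $c=953-840=113$. We use this choice of $A$, $B$ and $\psi_0$ for the rest of the paper. We come now to the main result.

\begin{theorem}\label{thm:fields}
Let $K$ be a subfield of $\C$. Some finite group has an exotic $S$-character with field of values $K$ if and only if $K$ is a real abelian number field.

For each such $K$ there is a finite perfect group $\Gamma=X\rtimes A_8$, with $X$ metabelian, that has two exotic $S$-characters with field of values $K$. One of them is a faithful character, and the other is not ordinary.
\end{theorem}

\begin{proof}
The values of an $S$-character of a finite group are real and lie in a cyclotomic field. So the condition is necessary.

Conversely, let $K$ be a real abelian number field. By the Kronecker--Weber theorem, $K\subset\Q(\zeta)$, where $\zeta$ is a root of unity of some order $m\geq3$. Put
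\[
D=\Gal(\Q(\zeta)/K)\subset(\Z/m\Z)^\times.
\]
Since $K$ is real, $-1\in D$. Let
\[
E=\{(u_1,\dots,u_8)\in(\Z/m\Z)^8\mid u_1+\dots+u_8=0\},
\]
with $A_8$ acting by permuting the coordinates. The formula $\lambda(u)=\zeta^{u_1}$ defines a linear character of $E$ of order $m$. Put
\[
\theta=\sum_{j\in D}\lambda^j.
\]
This character is real-valued, and $|\theta|\leq|D|$. The automorphism $\zeta\mapsto\zeta^k$ sends $\theta$ to $\sum_{j\in D}\lambda^{kj}$. Distinct linear characters are linearly independent, so it fixes $\theta$ exactly when $k\in D$. Hence $\Q(\theta)=K$.

Apply Theorem \ref{thm:lift} with $N=|D|$, and form $\Gamma=(E\times R)\rtimes A_8$. The group $X=E\times R$ is metabelian. By Proposition \ref{prop:twist}(a), the functions $\Psi_\theta$ and $\Psi_{-\theta}$ are $S$-characters of $\Gamma$. They have zeros, and each zero has order divisible by $6$ or by $15$. So they are exotic. By Proposition \ref{prop:twist}(b), both have field of values $K$.

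The kernel of $\theta$ is defined by the equation $u_1=0$, and its conjugates under $A_8$ have trivial intersection. Hence $\Psi_\theta$ is a faithful character, by Proposition \ref{prop:twist}(c). Since $\ip{-\theta}{\lambda}=-1$, Proposition \ref{prop:twist}(d) shows that $\Psi_{-\theta}$ is not ordinary.

Finally we check that $\Gamma=E\rtimes G$ is perfect. The group $G$ is perfect by Theorem \ref{thm:lift}(d), so it is enough to show that $E=[E,A_8]$. Let $\varepsilon_1,\dots,\varepsilon_8$ be the standard basis of $(\Z/m\Z)^8$. The differences $\varepsilon_i-\varepsilon_j$ with $i\neq j$ generate $E$. As $A_8$ is $2$-transitive, they all have the same image $t$ in $E/[E,A_8]$. The identity
\[
(\varepsilon_1-\varepsilon_2)+(\varepsilon_2-\varepsilon_3)=\varepsilon_1-\varepsilon_3
\]
gives $2t=t$, and so $t=0$.
\end{proof}

\begin{example}\label{ex:cyclotomic}
If we do not ask for a perfect group, we can let $A_8$ act trivially on $E$. Put $\eta=\Ind_R^G\xi$. Then $\Gamma=E\times G$ and
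\begin{equation}\label{eq:product}
\Psi_\theta(u,g)=\psi(g)+\theta(u)\,\eta(g).
\end{equation}

Take $N=2$. For a Hurwitz unit $b\neq1$, the reduced norm of $b-1$ is $1$, $2$, $3$ or $4$, and the determinant of $b-1$ on $\Lambda$ is the square of this number. We may therefore take $r=97$ in \eqref{eq:r}, and $V_2=\F_{389}$. This determines a single finite group $G$. For every $m$, the function
\[
(z,g)\longmapsto\psi(g)+(z+z^{-1})\,\eta(g)
\]
is a faithful exotic $S$-character of $\mu_m\times G$, where $\mu_m$ is the group of $m$-th roots of unity. Its field of values is $\Q(\cos(2\pi/m))$. The case $m=5$ gives $\Q(\sqrt5)$.
\end{example}

\section{Factor groups and compact Lie groups}\label{s:factor}

We conclude with the question on projections. It is shown in \cite[\S3]{BJM} that the projection of an exotic $S$-character of a finite group is an $S$-character without zeros of prime power order. Thus it is either exotic or trivial. For a factor group of order $2$ it must be trivial, so this case already occurs among the examples tabulated in \cite{BJM}, for instance for $M_{12}.2$. One also obtains a trivial projection by inflating an exotic $S$-character from $G$ to $F\times G$, but the result has $F$ in its kernel. The next theorem shows that the factor group can be arbitrary even when the character is required to be faithful.

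\begin{theorem}\label{thm:factor}
Let $F$ be a compact Lie group, possibly finite. There are a finite perfect group $G$ and an exotic $S$-character $\Psi$ of $F\times G$ such that $\Psi$ is a faithful character and its projection to $F$ is the trivial character.
\end{theorem}

\begin{proof}
Choose a faithful character $\chi$ of $F$, and put $\theta=\chi+\overline{\chi}$ and $N=2\chi(1)$. Apply Theorem \ref{thm:lift} with this $N$, and then Proposition \ref{prop:twist} with $E=F$ and the trivial action of $A_8$. By parts (a) and (c) of the proposition, $\Psi=\Psi_\theta$ is an exotic $S$-character of $F\times G$ and is a faithful character. By \eqref{eq:product}, its projection to $F$ is the function
\[
u\longmapsto\ip{\psi}{1}+\theta(u)\ip{\eta}{1}=1.\qedhere
\]
\end{proof}

\begin{remark}
Deligne proved that every irreducible character of degree greater than $1$ of a compact connected Lie group has a zero of prime power order; see \cite[Th\'eor\`eme 2.16 and \S3.4]{Se}. By Theorem \ref{thm:factor}, every compact connected Lie group is nevertheless the identity component of a group with a faithful exotic $S$-character. Moreover, one group can carry infinitely many exotic $S$-characters. With $G$ as in Example \ref{ex:cyclotomic}, take $E=\mathrm{U}(1)$ and $\theta(z)=z^k+z^{-k}$ for $k=1,2,\dots$.
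\end{remark}

\begin{remark}
The groups constructed here are very large, and the method depends on their solvable normal subgroups. It does not produce an irrational exotic $S$-character of a simple group. Since it starts from an exotic $S$-character of a factor group, it also says nothing about the second question of \cite{BJM}, which concerns solvable groups, or about Serre's problems on $S$-characters of connected groups \cite[Probl\`emes 4.4 and 4.5]{Se}.
\end{remark}

\end{document}
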